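\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{\bf Matter spectra of 6D F-theory with U(1) factors:\\ What Chern-Simons terms cannot see}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study to what extent the charged spectrum of a six-dimensional F-theory compactification is fixed by the Chern-Simons terms of its circle reduction. We construct two smooth elliptic Calabi-Yau threefolds over $\PP^2$ with gauge group $U(1)^2$ that are diffeomorphic and have the same Chern-Simons levels, the same extended relative Mori cone and the same set of charges. Their matter multiplicities differ. This answers a question of Grimm, Kapfer and Keitel in the negative and shows that no topological invariant of the threefold can repair the matching. For a single $U(1)$, a phase with holomorphic zero section determines all spectra with charges up to four, and a second pair of threefolds shows that this fails at charge five. A suitable phase with non-holomorphic zero section reaches charge eight. The levels of all phases together give the spectrum in closed form.
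\end{abstract}

\tableofcontents

\section{Introduction}

The six-dimensional (6D) supergravity that F-theory associates with an elliptic Calabi-Yau threefold is usually accessed through M-theory. On a circle, the charged fields and their Kaluza-Klein modes become massive and leave behind five-dimensional (5D) Chern-Simons terms. These must agree with the intersection numbers and the second Chern class of the resolved threefold \cite{Witten,IMS,BG}. Read backwards, this agreement is a practical way of counting charged matter \cite{GH,ES}.

Grimm, Kapfer and Keitel \cite{GKK} extended the method to $U(1)$ factors and to non-holomorphic zero sections. They inferred the allowed representations from the extended relative Mori cone and from the singular fibers, and then solved the Chern-Simons matching for the multiplicities. The solution was unique in all their examples. They asked whether this is always so, and noted that no closed expression for the multiplicities was known.

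Later work showed that the invariance of the levels under large gauge transformations encodes the anomaly conditions \cite{GK,GKKl}. It was also observed that the matching can have fewer equations than unknowns \cite{AGGK,EJK}, and that the spectrum can instead be read off from Gopakumar-Vafa invariants \cite{OS,KP}. A count of equations does not settle the question, however. The extra solutions might be excluded by positivity, by anomalies, by the Hodge numbers or by the Mori cone, or they might have no geometric realization.

In this work we show that none of these possibilities saves uniqueness, and we quantify what can be recovered. Our results are the following.
\begin{enumerate}
\item There are two smooth, simply connected elliptic Calabi-Yau threefolds over $\PP^2$ with holomorphic zero section, gauge group $U(1)^2$ and Hodge numbers $(4,44)$ that are diffeomorphic. In a common integral basis they have the same intersection numbers, second Chern class, extended relative Mori cone and set of charges. No change of basis identifies their spectra.
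\item For one $U(1)$ and a holomorphic zero section, the levels determine every spectrum with charges $|q|\le4$. This is sharp: two smooth threefolds with $h^{1,1}=3$ and charges $1,\dots,5$ have equal levels and equal extended relative Mori cones, but different spectra.
\item One phase with non-holomorphic zero section determines every $U(1)$ spectrum with $|q|\le 8$. For $|q|\le Q$ it suffices to know $\lceil Q/4\rceil$ phases. For any gauge group, the gravitational levels of all phases give the spectrum by a closed formula.
\end{enumerate}

The first statement is the main one. Its mechanism is related to the anomaly equivalences of 6D supergravity, such as the exchange of the two $\mathrm{Spin}(12)$ spinors \cite{Bersh}, the $SU(6)$ transition $\frac12\mathbf{20}+\mathbf 6\leftrightarrow\mathbf{15}+\mathbf 1$ \cite{AGRT}, and their Abelian counterparts \cite{TT}. An anomaly equivalence preserves only the even moments of the charges, while the levels also see odd ones. F-theory models with charge five were first built in \cite{KSS}. Diffeomorphic Calabi-Yau threefolds that are told apart by their K\"ahler or Mori cones are known from an example of Gross, see \cite{Wilson1}, and from \cite{Gendler}. In our pairs the relative Mori cones coincide.

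In section \ref{s:geom} we fix the class of geometries and put the levels into a form suited to inversion. Section \ref{s:inv} contains the uniqueness results and section \ref{s:ex} the two pairs of threefolds. The proofs of the geometric statements are collected in two appendices.

\section{On the Chern-Simons terms of Abelian F-theory models}\label{s:geom}

In this section we recall how the spectrum and the levels are encoded in the geometry. The material is known, and we only adapt its presentation.

\subsection{Elliptic fibrations with isolated matter}

Let $\pi:X\to\cB$ be a smooth projective Calabi-Yau threefold, elliptically fibered over a smooth rational surface with canonical class $K$. Let $S$ be the zero section, which may be non-holomorphic. We call the fibration \emph{nodal} if all fibers are reduced curves and only finitely many are reducible, each being of type $I_2$ with local equations
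\begin{equation}\label{nodal}
 z_1z_2=t_1\,,\qquad z_3z_4=t_2
\end{equation}
at its two nodes, where $t_1,t_2$ are coordinates on $\cB$. Both components of such a fiber have normal bundle $\cO(-1)^{\oplus2}$. The gauge group is $U(1)^r$, where $r$ is the Mordell-Weil rank, and each $I_2$ fiber supports one hypermultiplet.

Let $D_1,\dots,D_r$ be the Shioda divisors of a basis of sections. They have degree zero on the fiber and satisfy $\pi_*(D_m\cdot S)=0$. A component $C$ of an $I_2$ fiber has charges $q_m=D_m\cdot C$, and the other component has charges $-q_m$. We write $n_q=n_{-q}$ for the number of fibers with charges $\pm q$. Sums over $q$ count each pair $\pm q$ once.

For Wilson lines $\zeta\in\mathbb R^r$, measured in units of the Kaluza-Klein mass, we set
\begin{equation}
 D_0=S-\tfrac12\pi^*K\,,\qquad J(\zeta)=D_0+\zeta^mD_m\,,\qquad b(\zeta)=-\zeta^m\zeta^n\,\pi_*(D_m\cdot D_n)\,.
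\end{equation}
The quadratic form $b$ is the height pairing, which gives the Green-Schwarz coefficients \cite{Park}. The walls $q\cdot\zeta\in\ZZ$ with $n_q\neq0$ divide $\mathbb R^r$ into chambers. Each chamber belongs to a flop $X_\zeta$ of $X$ on which $J(\zeta)$ is relatively ample. We refer to these as the phases.

\subsection{The levels in an arbitrary phase}

Define $F(\zeta)=J(\zeta)^3$ and $G(\zeta)=c_2\cdot J(\zeta)$, both evaluated on $X_\zeta$. For a class $\beta$ on the base one has
\begin{equation}\label{all}
 (tJ+\pi^*\beta)^3=t^3F-3t^2\,b(\zeta)\cdot\beta+3t\beta^2\,,\qquad c_2\cdot(tJ+\pi^*\beta)=tG-12K\cdot\beta\,.
\end{equation}
Over a given base, the Chern-Simons levels of a phase are therefore equivalent to $b$, the cubic polynomial $F$ and the linear polynomial $G$.

Let $\{x\}$ be the fractional part of $x$ and put $\psi(x)=\{x\}(1-\{x\})$. Then
\begin{align}
 F(\zeta)&=\tfrac14K^2+\tfrac34\,b(\zeta)^2-\tfrac14\sum_qn_q\,\psi(q\cdot\zeta)^2\,,\label{F}\\
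 G(\zeta)&=12+4K^2+6K\cdot b(\zeta)-\sum_qn_q\,\psi(q\cdot\zeta)\,.\label{G}
\end{align}
Since $F$ is cubic and $G$ is linear in each phase, these include the anomaly conditions
\begin{equation}\label{anom}
 \sum_qn_q(q\cdot\zeta)^4=3\,b(\zeta)^2\,,\qquad \sum_qn_q(q\cdot\zeta)^2=-6K\cdot b(\zeta)\,.
\end{equation}
For anomaly-free spectra, \eqref{F} and \eqref{G} are the one-loop levels of \cite{GKK}, up to the sign convention for $D_m$. We need them as statements about geometry, so we derive them for nodal fibrations in appendix \ref{a:levels}. There we also check that $S$ is holomorphic exactly in the phases where $|q\cdot\zeta|<1$ for all charges.

\section{Inverting the one-loop Chern-Simons terms}\label{s:inv}

We now regard \eqref{F} and \eqref{G} as equations for the $n_q$. We first use all phases and then ask how few of them are needed.

\subsection{A closed formula from all phases}

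The function $g=G-6K\cdot b$ is periodic. Let $\hat g(p)=\int_{[0,1]^r}g(\zeta)\,e^{-2\pi ip\cdot\zeta}\,d^r\zeta$ be its Fourier coefficients. Inserting
\begin{equation}
 \psi(x)=\frac16-\sum_{m\ne0}\frac{e^{2\pi imx}}{2\pi^2m^2}
\end{equation}
into \eqref{G} gives $2\pi^2\hat g(p)=\sum_{m|p}m^{-2}n_{p/m}$ for $p\neq0$. Here $m$ runs over the positive integers that divide the vector $p$. M\"obius inversion yields
\begin{equation}\label{closed}
 n_q=2\pi^2\sum_{m|q}\frac{\mu(m)}{m^2}\;\hat g(q/m)\,.
\end{equation}

In the presence of non-Abelian factors, the one-loop coefficients $k_0,k_I,k_m$ of \cite{GKK} have the same form as \eqref{G}. The vector $q$ then runs over non-zero weights, $\zeta$ over the Cartan torus, and $n_q$ counts hyperini minus gaugini of weight $\pm q$. Thus \eqref{closed} gives all non-zero weights of the hypermultiplets for any gauge group.

\subsection{Phases with holomorphic zero section}\label{ss:hol}

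In such a phase, choose the sign of each charge so that $0<q\cdot\zeta<1$. Then \eqref{F} and \eqref{G} reduce to
\begin{equation}\label{hol}
\begin{gathered}
 F=\tfrac14K^2-\tfrac14M_2(\zeta)+\tfrac12M_3(\zeta)\,,\qquad G=12+4K^2-M_1(\zeta)\,,\\
 M_j(\zeta)=\sum_qn_q(q\cdot\zeta)^j\,.
\end{gathered}
\end{equation}
Together with \eqref{anom}, this shows that the levels contain $b$, the moments $M_1,\dots,M_4$, and nothing else.

Take $r=1$, $\zeta>0$ and $D=D_1$. The numbers $M_j=\sum_{q>0} n_qq^j$ are
\begin{equation}
 M_1=-c_2\cdot D\,,\qquad M_2=-6K\cdot b\,,\qquad M_3=2D^3\,,\qquad M_4=3b^2\,.
\end{equation}
If all charges are at most four, Lagrange interpolation gives
\begin{equation}\label{four}
\begin{aligned}
 n_1&=\tfrac16(24M_1-26M_2+9M_3-M_4)\,,& n_2&=\tfrac14(M_4-8M_3+19M_2-12M_1)\,,\\
 n_3&=\tfrac16(8M_1-14M_2+7M_3-M_4)\,,& n_4&=\tfrac1{24}(M_4-6M_3+11M_2-6M_1)\,.
\end{aligned}
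\end{equation}
If charge five is allowed, the moments are unchanged exactly under multiples of
\begin{equation}\label{fifth}
 \delta(n_1,\dots,n_5)=(5,-10,10,-5,1)\,.
\end{equation}
This is a fifth finite difference. It is also the $SU(6)$ exchange quoted in the introduction, restricted to the generator $\mathrm{diag}(5,-1,\dots,-1)$. It changes $\sum n_q$ and hence $h^{2,1}$, so the levels and $h^{2,1}$ together determine spectra up to charge five.

\subsection{Phases with non-holomorphic zero section}

We keep $r=1$ and assume that all charges are at most $Q$. With $k=\lfloor q\zeta\rfloor$ and $T=k(k+1)$ one has
\begin{equation}
 \psi(q\zeta)=-q^2\zeta^2+(2k+1)q\zeta-T\,.
\end{equation}
Expanding $\psi$ and $\psi^2$ in $\zeta$, we find that two spectra with the same $b$ have the same levels if and only if their difference $\delta_q$ satisfies $\sum_q\delta_qf(q)=0$ for the eight functions
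\begin{equation}\label{eight}
 f=\ q^2,\quad q^4,\quad (2k+1)q,\quad(2k+1)q^3,\quad T,\quad T^2,\quad(2k+1)Tq,\quad Tq^2\,.
\end{equation}
The last four vanish for a holomorphic zero section. A non-holomorphic one can therefore carry twice as much information.

This is achieved for $Q=8$ and $\frac14<\zeta<\frac27$. There $k=0$ for $q\le3$, $k=1$ for $4\le q\le7$, and $k=2$ for $q=8$. The conditions from $T$ and $T^2$ give $\delta_8=0$ and $\sum_{q=4}^7\delta_q=0$. The last two functions in \eqref{eight} then force
\begin{equation}
 (\delta_4,\delta_5,\delta_6,\delta_7)=t\,(-1,3,-3,1)\,,
\end{equation}
whose third and fourth moments are $6t$ and $132t$. For $s_j=\sum_{q=1}^3\delta_qq^j$, the first four conditions read
\begin{equation}
 s_1=s_2=0\,,\qquad s_3=-18t\,,\qquad s_4=-132t\,.
\end{equation}
The identity $q(q-1)(q-2)(q-3)=0$ for $q=1,2,3$ implies $s_4=6s_3$. Hence $t=0$ and all $\delta_q$ vanish. \emph{This one phase determines every spectrum with charges up to eight.} For $Q\geq9$ the linear system \eqref{eight} is underdetermined in every phase.

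For general $Q$, group the charges into blocks $\{4j+1,\dots,4j+4\}$ with $0\le j<\lceil Q/4\rceil$. Use the phase $0<\zeta<1/Q$ and, for each $j\ge1$, the phase just above $\zeta=1/(4j+1)$. In the latter, block $j$ has $k=1$ and all lower blocks have $k=0$. Suppose that $\delta$ vanishes on the blocks above $j$. The polynomials $\delta F$ of this phase and of the first one then differ by
\begin{equation}
 \sum_{q=4j+1}^{4j+4}\delta_q\,(q\zeta-1)^3\,.
\end{equation}
This vanishes identically only if $\delta=0$ on block $j$. Descending in $j$ and finishing with \eqref{four}, we see that $\lceil Q/4\rceil$ phases determine the spectrum. The first two functions in \eqref{eight} are common to all phases, so the linear system has a kernel for any set of fewer than $(Q-2)/6$ phases.

\section{Concrete examples of threefolds with equal Chern-Simons terms}\label{s:ex}

In this section we realize the fifth difference by smooth threefolds. We first describe a family with gauge group $U(1)^2$, then select two of its members, and finally Higgs both to $U(1)$. The base is $\cB=\PP^2$ with hyperplane class $h$, and we identify classes on it with integers.

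\subsection{Generalities on the fiber and its charges}\label{ss:gen}

Three bilinear equations on $\PP^2\times\PP^2$ define a genus one curve, a classical model discussed in \cite{BH}. We make the curve pass through a fixed point and blow that point up.

Let $V_1,V_2$ be bundles of rank two and $E$ a bundle of rank three on $\cB$. Let $P_i=\PP(\cO\oplus V_i)$ be the bundles of lines, with hyperplane classes $H_i$ and sections $p_i=\PP(\cO)$. We denote by $\cZ$ the blow-up of $P_1\times_\cB P_2$ along $(p_1,p_2)$ and by $S$ the exceptional divisor. The fiber coordinates and their classes are
\begin{equation}
 x_0:H_1\,,\qquad x:H_1-S\,,\qquad y_0:H_2\,,\qquad y:H_2-S\,,\qquad s:S\,,
\end{equation}
where $x$ takes values in $V_1$ and $y$ in $V_2$. With $L=H_1+H_2-S$, we consider the zero locus $\tilde X$ of a general section of $E\otimes L$,
\begin{equation}\label{eq}
 w=y_0\,A_1(x)+x_0\,A_2(y)+s\,A_{12}(x\otimes y)\,.
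\end{equation}
Here $A_i:V_i\to E$ and $A_{12}:V_1\otimes V_2\to E$. Writing $\alpha_i=c_1(V_i)$, adjunction shows that the canonical bundle of $\tilde X$ is trivial if
\begin{equation}\label{CY}
 c_1(E)=3+\alpha_1+\alpha_2\,.
\end{equation}
On the divisor $S$, which is a $\PP^3$-bundle, \eqref{eq} is linear and cuts out a rational section. We take it as the zero section and also call it $S$.

The Shioda divisors are $D_i=H_i-3S-9h$. To compute their heights, note that $H_i\cdot S=0$ and that $H_i^2$ and $H_i^3$ push forward from $P_i$ to $1$ and $-\alpha_i$. Multiplying by $c_3(E\otimes L)$ and using \eqref{CY}, one finds $\pi_*(H_i^2)=3-2\alpha_i$ and $\pi_*(H_1H_2)=6-\alpha_1-\alpha_2$ on $\tilde X$. Since $\pi_*(S^2)=-3$, this gives
\begin{equation}\label{heights}
 b_{ij}=27-\pi_*(H_iH_j)\,,\qquad b_{ii}=24+2\alpha_i\,,\qquad b_{12}=21+\alpha_1+\alpha_2\,.
\end{equation}

It is convenient to use the basis $D_v=D_1-D_2$ and $D_u=D_2$. We show in appendix \ref{a:fibers} that the possible charges $(q_v,q_u)$ of an $I_2$ fiber are
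\begin{equation}\label{charges}
 (1,k)\quad\text{with }-3\le k\le2\,,\qquad\qquad (0,j)\quad\text{with }1\le j\le3\,.
\end{equation}
We call their multiplicities $n_k$ and $m_j$. The charges $(1,-3)$, $(1,2)$ and $(0,3)$ occur precisely where $A_1$, $A_2$ and $(A_1,A_2)$, respectively, fail to have maximal rank. If these conditions are met transversally, the Porteous formula \cite{Fulton} gives
\begin{equation}\label{porteous}
 n_{-3}=c_2(E-V_1)\,,\qquad n_2=c_2(E-V_2)\,,\qquad m_3=c_2(V_1+V_2-E)\,.
\end{equation}

The six charges $(1,k)$ lie on a line, so they can support a fifth difference. This difference avoids the neutral fields and leaves the total number of charged hypermultiplets unchanged. According to \eqref{heights} and \eqref{porteous}, we can produce it by shifting $c_2(V_1)$ and $c_2(V_2)$ in opposite directions at fixed $\alpha_i$.

\subsection{First example: Gauge group $U(1)^2$}

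Let $\cQ=T_{\PP^2}(-1)$. This bundle is globally generated, has total Chern class $1+h+h^2$, and satisfies $\cQ^\vee=\cQ(-1)$. We take $E=\cO(1)\oplus\cQ$ and make the two choices
\begin{equation}\label{choice}
\begin{aligned}
 \tilde X:&\qquad V_1=\cO(1)\oplus\cO(-1)\,,& V_2&=\cQ^\vee\,,\\
 \tilde X':&\qquad V_1=\cO\oplus\cO\,,& V_2&=\cO\oplus\cO(-1)\,.
\end{aligned}
\end{equation}
Both have $\alpha_1=0$ and $\alpha_2=-1$, so \eqref{CY} holds and
\begin{equation}\label{b1}
 b(\zeta)=6\zeta_v^2-4\zeta_v\zeta_u+22\zeta_u^2\,.
\end{equation}
In appendix \ref{a:smooth} we prove that both threefolds are smooth, that the fibrations are nodal, and that \eqref{porteous} applies. In appendix \ref{a:top} we prove that they are simply connected and that $H_2(\,\cdot\,,\ZZ)$ is generated by four elements. The classes $h,S,D_v,D_u$ are independent because \eqref{b1} is non-degenerate. Hence $H_2=\ZZ^4$, and the Mordell-Weil rank is two.

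Using $c(E)=1+2h+2h^2$, formula \eqref{porteous} gives $(n_{-3},n_2,m_3)=(3,4,4)$ for $\tilde X$ and $(2,5,4)$ for $\tilde X'$. Inserting \eqref{b1} into \eqref{anom}, we obtain
\begin{equation}
\begin{gathered}
 \sum_kn_k\,(1,k,k^2,k^3)=(108,-36,140,-132)\,,\\
 \sum_kn_kk^2+\sum_jm_jj^2=396\,,\qquad\sum_kn_kk^4+\sum_jm_jj^4=1452\,.
\end{gathered}
\end{equation}
The first line fixes the four remaining $n_k$, and the second then fixes $m_1$ and $m_2$. The result is table \ref{t1}.

\begin{table}[h]
\centering
\small
\begin{tabular}{c|cccccc|ccc}
 $(q_v,q_u)$&$(1,-3)$&$(1,-2)$&$(1,-1)$&$(1,0)$&$(1,1)$&$(1,2)$&$(0,1)$&$(0,2)$&$(0,3)$\\\hline
 $\tilde X$&3&8&42&28&23&4&84&34&4\\
 $\tilde X'$&2&13&32&38&18&5&84&34&4
\end{tabular}
\caption{The charged spectra of the first example. They are the same in all phases.}\label{t1}
\end{table}

As a check, the lines in the first $\PP^2$ factor can be counted directly. They correspond to the points of $P_2$ where the $3\times3$ matrix defined by \eqref{eq} has rank one. The class $c_2^2-c_1c_3$ of $E(H_2)-(\cO\oplus V_1)$ evaluates to $31$ and $40$, which agrees with $n_0+n_{-3}$ in both rows.

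The table also shows that $h,S,H_1,H_2$ form an integral basis of $H^2$. Indeed, there are fiber components with $(H_1,H_2,S)$-degrees $(1,0,0)$, $(0,1,0)$ and $(0,0,-1)$. Together with the zero section over a general line, they pair unimodularly with these four classes.

We now flop both threefolds to the region
\begin{equation}\label{phase}
 0<3\zeta_u<\zeta_v<1-2\zeta_u
\end{equation}
and call the results $X_I$ and $X_I'$. All nine charges satisfy $0<q\cdot\zeta<1$ in this triangle, and its three sides are walls. It is therefore a single phase for both threefolds, and the zero section is holomorphic. In the coordinates $(q_v,q_u;S\cdot C)$, both extended relative Mori cones are generated by
\begin{equation}
 (0,1;0)\,,\qquad(1,-3;0)\,,\qquad(-1,-2;1)\,.
\end{equation}
The two rows of table \ref{t1} differ by $(-1,5,-10,10,-5,1)$, which annihilates every polynomial in $k$ of degree at most four. By \eqref{hol} the levels agree. Explicitly, both threefolds have
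\begin{equation}
\begin{aligned}
 F&=\tfrac94-27\zeta_v^2+18\zeta_v\zeta_u-99\zeta_u^2+54\zeta_v^3-54\zeta_v^2\zeta_u+210\zeta_v\zeta_u^2+166\zeta_u^3\,,\\
 G&=48-108\zeta_v-128\zeta_u\,.
\end{aligned}
\end{equation}
By \eqref{all} and \eqref{b1}, matching the bases $h,S,H_1,H_2$ identifies the full cubic forms and the second Chern classes.

Each threefold is a small resolution of a Weierstrass model with $230$ nodes. A smooth Weierstrass model over $\PP^2$ has Euler number $-540$, so $\chi=-540+2\cdot230=-80$ and
\begin{equation}
 (h^{1,1},h^{2,1})=(4,44)\,.
\end{equation}

Flops change a threefold only in real codimension four, so they preserve $\pi_1$ and $H_2$. Thus $X_I$ and $X_I'$ are simply connected, and by Poincar\'e duality their homology is torsion-free. Wall's theorem \cite{Wall} classifies simply connected closed spin six-manifolds with torsion-free homology by $b_3$, the cubic form on $H^2(\,\cdot\,,\ZZ)$ and the class $p_1=-2c_2$. It follows that \emph{$X_I$ and $X_I'$ are diffeomorphic}. On the other hand, the multiplicity $42$ appears in only one row of table \ref{t1}. No change of basis of the charge lattice can identify the two 6D spectra.

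\subsection{Second example: Gauge group $U(1)$}

On the side $\zeta_v=3\zeta_u$ of \eqref{phase}, the curves of charge $(1,-3)$ shrink. There are three of them in $X_I$ and two in $X_I'$. They are disjoint from $S$, and contracting them gives projective threefolds with nodes that are still fibered over $\PP^2$.

Such a contraction can be smoothed if the shrinking curves satisfy a relation $\sum\lambda_i[C_i]=0$ with all $\lambda_i\ne0$ \cite{Friedman,Kawamata,Tian}. This holds here, since in each case there are at least two curves and they are homologous. We call small smoothings $X_{II}$ and $X_{II}'$. Their integral second cohomology consists of the classes orthogonal to the contracted curves, and is generated by $h$, $S$ and $D=3D_v+D_u$.

The fibration survives the smoothing. Line bundles extend because $H^2(\cO)=0$, so the smoothing is projective. The map to $\PP^2$ extends because $H^1(\cO(h))=0$. The zero section extends because it lies in the smooth locus and its normal bundle $\cO_{\PP^2}(-3)$ has no first cohomology. Reduced irreducible fibers stay so under small deformations, and this includes the fibers in which a component was contracted. The other $I_2$ fibers persist because \eqref{nodal} is a transversality condition.

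The new fibrations are therefore nodal with gauge group $U(1)$, and the surviving fibers have charge $q=3q_v+q_u$. Their spectra are listed in table \ref{t2}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|c}
 &$n_1$&$n_2$&$n_3$&$n_4$&$n_5$&$(h^{1,1},h^{2,1})$\\\hline
 $X_{II}$&92&76&32&23&4&$(3,46)$\\
 $X_{II}'$&97&66&42&18&5&$(3,45)$
\end{tabular}
\caption{The charged spectra of the second example.}\label{t2}
\end{table}

The rows differ by \eqref{fifth}. Both threefolds are in the phase $0<\zeta<\frac15$, with extended relative Mori cone generated by $(1;0)$ and $(-5;1)$, and both have
\begin{equation}
 b=64\,,\qquad F=\tfrac94-288\zeta^2+1768\zeta^3\,,\qquad G=48-452\zeta\,.
\end{equation}
The bound $|q|\le4$ of subsection \ref{ss:hol} thus cannot be improved, even if one admits only spectra that arise from smooth threefolds.

\section{Conclusions}

We have shown that the Chern-Simons terms of a single Coulomb phase do not in general determine the 6D matter multiplicities. In our first example the ambiguity remains after one adds the list of charges, the extended relative Mori cone and the entire diffeomorphism type. The two M-theory vacua have the same numbers of massless multiplets, the same prepotential and the same gravitational Chern-Simons terms, and yet they lift to different 6D theories.

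The missing information sits in the jumps of the levels found in \cite{GKK}. Phases with a non-holomorphic zero section see the Kaluza-Klein charges of the light states. For one $U(1)$ this raises the range of unique reconstruction from charge four to charge eight, and the collection of all phases removes the ambiguity through \eqref{closed}.

Some questions remain open. For one $U(1)$ with holomorphic zero section, a pair with equal levels and equal Hodge numbers needs a charge of at least six, and we have not constructed one. Our lower bound on the number of phases concerns the linear equations, and we do not know how many of their solutions are geometric at large charge. Finally, we have compared the cones of fibral curves only, and not the full K\"ahler cones.

\appendix

\section{Derivation of the levels}\label{a:levels}

Here we prove \eqref{F} and \eqref{G} for nodal fibrations. The argument is a geometric version of the one in \cite{GK,GKKl}, where translations by sections are identified with large gauge transformations.

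Since only finitely many fibers are reducible, $\mathrm{Pic}(X)/\pi^*\mathrm{Pic}(\cB)$ is the Picard group of the generic fiber. Up to scale and vertical classes, a relatively ample class is thus of the form $J(\zeta)$. It has degree one on the fiber, and it is relatively ample precisely when
\begin{equation}
 0<J\cdot C=q\cdot\zeta+S\cdot C<1
\end{equation}
for all components $C$ of reducible fibers. In particular $q\neq0$.

Contracting $C$ produces the singularity $zz'=t_1t_2$. Its two small resolutions differ by exchanging $t_1$ and $t_2$, so the flop is again nodal and has the same charges. Following a generic path in $\zeta$ and flopping at each wall, we reach every chamber. The resulting models are projective because $J(\zeta)$ is positive on all fiber components.

Let $z=J\cdot C$. The flop of $C$ changes $J^3$ by $-z^3$ and $c_2\cdot J$ by $2z$ \cite{Witten,Wilson2}. In passing from $z>0$ to $z<0$, the polynomial that represents $\psi(z)$ changes by $-2z$, and the one that represents $\psi(z)^2$ changes by $4z^3$. Hence
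\begin{equation}\label{poly}
 F+\tfrac14\sum_qn_q\psi(q\cdot\zeta)^2\qquad\text{and}\qquad G+\sum_qn_q\psi(q\cdot\zeta)
\end{equation}
are polynomials on all of $\mathbb R^r$.

Now set $\hat J(\zeta)=J(\zeta)+\frac12\pi^*b(\zeta)$. This is the unique class that equals $J(\zeta)$ modulo vertical classes and satisfies $\pi_*(\hat J^2)=0$. Translation by the section $\lambda\in\ZZ^r$ is a birational automorphism, which is an isomorphism in codimension one and over a general curve in $\cB$. It sends $J(\zeta)$ to $J(\zeta+\lambda)$ modulo vertical classes, and hence $\hat J(\zeta)$ to $\hat J(\zeta+\lambda)$. These classes are relatively ample, so it induces an isomorphism $X_\zeta\cong X_{\zeta+\lambda}$. Consequently
\begin{equation}
 \hat J^3=F-\tfrac34b(\zeta)^2\,,\qquad c_2\cdot\hat J=G-6K\cdot b(\zeta)
\end{equation}
are periodic. Subtracting $\frac34b^2$ and $6K\cdot b$ from the two expressions in \eqref{poly} gives periodic polynomials, which must be constant.

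To find the constants, take a phase whose closure contains $\zeta=0$. There $S$ has degrees $(1,0)$ on every $I_2$ fiber. On each fiber, reducible or not, $\cO(S)$ then has a unique section up to scale, and it vanishes at one smooth point. So $\pi_*\cO(S)$ is a line bundle compatible with base change. The equation of $S$ generates it, since $S$ contains no vertical divisor. Therefore $S\cong\cB$, and adjunction gives $S^3=K^2$ and $c_2\cdot S=12-2K^2$. This yields $D_0^3=\frac14K^2$ and $c_2\cdot D_0=12+4K^2$, which proves \eqref{F} and \eqref{G}.

In a general phase, the constant term of \eqref{F} is
\begin{equation}
 D_0^3=\tfrac14K^2-\tfrac14\sum_qn_q\,k^2(k+1)^2\,,\qquad k=\lfloor q\cdot\zeta\rfloor\,.
\end{equation}
A holomorphic zero section has $D_0^3=\frac14K^2$, so it requires $|q\cdot\zeta|<1$ for all charges. We have just shown the converse.

\section{Some geometry}

\subsection{The fibers}\label{a:fibers}

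Let $Z$ be the fiber of $\cZ$, the blow-up of $\PP^2\times\PP^2$ at a point. It is toric with $K_Z=-3L$, and its coordinates obey
\begin{equation}\label{SR}
 (x,y)\neq0\,,\quad(x_0,x)\ne0\,,\quad(y_0,y)\neq0\,,\quad(s,x_0)\ne0\,,\quad(s,y_0)\ne0\,.
\end{equation}
The system $|L|$ is the projection of the Segre variety from the blown-up point. It has no base points, and it is an embedding away from the two disjoint surfaces $\{x=0\}$ and $\{y=0\}$. Along their union $\Pi$ its differential has rank three and its fibers are lines. Let $W=H^0(Z,L)^{\oplus3}\cong\mathbb C^{24}$, and let $\Phi_w\subset Z$ be the zero scheme of $w\in W$.

\medskip\noindent\textbf{Degenerate fibers.}
Consider the pairs $(w,z)$ with $z\in\Phi_w$ at which the Jacobian of $w$ has rank at most two. Those with $z\notin\Pi$ form an irreducible variety of dimension $4+21-2=23$. Those with $z\in\Pi$ form a variety of dimension $2+21-1=22$.

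The first variety contains a point that is isolated in its fiber over $W$. An example is $w=(x_0y_1,\,sx_1y_2,\,x_2y_0)$, which in the chart $x_1=y_1=s=1$ defines the nodal curve $x_0=y_2=x_2y_0=0$. In both varieties the non-isolated points therefore have dimension at most $22$, and their images in $W$ have dimension at most $21$. Outside a subset of codimension three, $\Phi_w$ is thus a reduced complete intersection curve with trivial dualizing sheaf.

\medskip\noindent\textbf{Cohomology.}
Let $\Phi$ be such a curve. The Koszul complex resolves $\cO_\Phi(D)$ by copies of $\cO(D-jL)$ with $0\le j\le3$. For $0\le k\le3$, the class $a_1H_1+a_2H_2+kS$ has the cohomology of $\cO(a_1,a_2)$ on $\PP^2\times\PP^2$. It is acyclic if one of the $a_i$ equals $-1$ or $-2$. The class $S-3L=K_Z+S$ is acyclic as well, being Serre dual to $-S$.

It follows that $h^0(\cO_\Phi)=1$ and that $H^0(Z,L)\to H^0(\Phi,L)$ is onto. Moreover, all terms with $j\ge1$ are acyclic for the following divisors, so that
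\begin{equation}\label{van}
 H^1(\Phi,\cO(D))=0\qquad\text{for}\qquad D=H_i\,,\ \ H_i-S\,,\ \ S\,,\ \ H_1-H_2\,.
\end{equation}

\medskip\noindent\textbf{Fiber types.}
The toric Euler sequence presents $T_Z$ as a quotient of a sum of line bundles from \eqref{van}. Hence $H^1(\Phi,T_Z|_\Phi)=0$. The normal bundle of $\Phi$ is $L^{\oplus3}$, so $W$ surjects onto its sections, and these surject onto $H^0(\Phi,T^1_\Phi)$. In other words, $W$ induces versal deformations of all singular points of $\Phi$, independently of each other.

In a versal family of curve singularities, each node costs one condition, an ordinary cusp costs two, and any other singularity costs at least three \cite{Looijenga}. A connected reducible curve with trivial dualizing sheaf and at most two nodes is of type $I_2$. We conclude that, outside a closed subset of codimension at least three, $\Phi_w$ is smooth or of type $I_1$, $II$ or $I_2$. The $I_2$ locus is smooth of codimension two and is cut out by the smoothing parameters $t_1,t_2$ of the two nodes.

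\medskip\noindent\textbf{Charges.}
By \eqref{van}, each listed divisor has degree at least $-1$ on each component of an $I_2$ fiber. Thus $S$ has degrees $(0,1)$ or $(-1,2)$, and $H_1-H_2$ has degrees in $\{-1,0,1\}$. Let $C$ be the component with $S\cdot C\le0$.

If $S\cdot C=-1$, then $C$ is a line in $S$ and has $(D_1,D_2)$-charges $(3,3)$. This happens exactly when $(A_1,A_2)$ is not surjective.

If $S\cdot C=0$, the charges are $a_i=H_i\cdot C$, with $0\le a_i\le3$ and $|a_1-a_2|\le1$. The values $(0,0)$ and $(3,3)$ are impossible, because a curve with $H_1=H_2=0$ lies in $S$ and meets it negatively. The value $(2,3)$ means that the other component is a line in $\PP^2\times\{p_2\}$ through the blown-up point. On $y=0$ the equation \eqref{eq} reduces to $A_1(x)=0$, so this happens exactly when $A_1$ has a kernel. In the same way, $(3,2)$ occurs exactly when $A_2$ has a kernel. Passing to $(q_v,q_u)=\pm(a_1-a_2,a_2)$ gives \eqref{charges} and the loci used in \eqref{porteous}.

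\subsection{Smoothness and transversality}\label{a:smooth}

The coefficients of \eqref{eq} form a section of $\cK\otimes E$, where $\cK=(V_1\oplus V_2\oplus V_1\otimes V_2)^\vee$. The fiber of this bundle is $W$. All loci in $W$ considered above are invariant under the structure group, and in particular under $GL(E)$. Let $\Gamma$ be the space of global sections. We claim that for each $b\in\cB$ the map
\begin{equation}\label{subm}
 GL(E_b)\times\Gamma\longrightarrow(\cK\otimes E)_b\,,\qquad(\gamma,w)\mapsto\gamma\,w(b)
\end{equation}
is a submersion over an open subset of $\Gamma$ that does not depend on $b$.

For $\tilde X'$ this is clear, since $\cK=\cO^{\oplus5}\oplus\cO(1)^{\oplus3}$ and $E$ are globally generated. For $\tilde X$, let $x_1$ and $x_2$ be the coordinates on $\cO(1)$ and $\cO(-1)$ in $V_1$. The monomials and the corresponding summands of $\cK$ are
\begin{equation}\label{mon}
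\begin{array}{ccccc}
 x_1y_0&x_2y_0&x_0y&sx_1y&sx_2y\\
 \cO(-1)&\cO(1)&\cQ&\cQ(-1)&\cQ(1)
\end{array}
\end{equation}
Write $w=(w_1,w_2)$ according to $E=\cO(1)\oplus\cQ$. All coefficient bundles are globally generated, except for two in $w_2$. The coefficient of $x_1y_0$ lies in $\cQ(-1)$ and vanishes. The coefficient of $sx_1y$ lies in $\mathrm{End}\,\cQ$ and is a multiple of the identity. On an open subset of $\Gamma$ we may therefore rescale so that
\begin{equation}\label{norm}
 w_1=x_1y_0+\dots\,,\qquad w_2=sx_1y+\dots\,.
\end{equation}
The generators $\mathrm{Hom}(\cO(1),\cQ)$ of $GL(E)$ vary the coefficient of $x_1y_0$ in $w_2$ arbitrarily. The generators $\mathrm{End}\,\cQ$ leave it fixed and vary the coefficient of $sx_1y$ arbitrarily. This proves the claim.

By generic smoothness, a general section is now transverse to every invariant smooth stratum. It misses all loci of codimension three. It meets the $I_2$ locus transversally, which is condition \eqref{nodal}, and it also meets the three degeneracy loci transversally. Finally, at a zero $z$ of $w$ the directions along $GL(E)$ do not change $w(z)$. So \eqref{subm} implies that $\Gamma\to(E\otimes L)_z$ is onto, and the general zero locus is smooth by Bertini's theorem.

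\subsection{Fundamental group and second homology}\label{a:top}

We treat both threefolds together. Let $N\subset\cZ$ be the base locus of $|L|$, and let
\begin{equation}
 Y=\{w_2=0\}\setminus N\,.
\end{equation}
Since $\cQ$ is globally generated, $Y$ is smooth of pure dimension four.

For $\tilde X'$ the set $N$ is empty. For $\tilde X$, equations \eqref{SR} and \eqref{mon} give $N=\{x_2=0,\ x_0y=0\}$. On $x_2=x_0=0$ one has $sx_1\ne0$ and $w_2=sx_1y$, so $w_2=0$ forces $y=0$. On $x_2=y=0$ one has $w_1=x_1y_0\neq0$. In both cases the threefold is thus disjoint from $N$, and it is a general hyperplane section of $Y$ under the map defined by $|L+h|$.

\medskip\noindent\textbf{Reduction to the fourfold.}
We use the Lefschetz theorem with large fibers \cite[Part II, \S1.2]{GM} in the following form. Let $f:Y\to\PP^M$ be a morphism, not necessarily proper, from a smooth connected variety of dimension $n$. Suppose that for every $k$ the points with $k$-dimensional fiber form a set of dimension at most $n-2k$. Then the pair $(Y,f^{-1}H)$ is $(n-1)$-connected for a general hyperplane $H$.

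Off $N$, the system $|L+h|$ separates the fibers of $\cZ\to\cB$. It restricts to the complete system $|L|$ on each of them, because $\cK(1)$ is globally generated. Its fibers on $Y$ therefore have dimension at most one, and the one-dimensional ones lie in $\{x=0\}\cup\{y=0\}$. We show next that $Y$ is irreducible and not contained in this set. The hypothesis then holds with $n=4$, and the threefold has the same $\pi_1$ and $H_2$ as $Y$.

\medskip\noindent\textbf{Topology of the fourfold.}
Where $sy\ne0$, we set $s=1$ and view $w_2=0$ as two linear equations for $(x_0:x_1:x_2)$ over $P_2\setminus p_2$. Let $\Sigma\subset P_2\setminus p_2$ be the locus where they are dependent. Then $Y$ is the union of an open set
\begin{equation}
 U\cong P_2\setminus(p_2\cup\Sigma)
\end{equation}
and three further pieces, which we examine in turn.

\emph{The preimage of $\Sigma$.} For $\tilde X$, the three columns of the linear system are $By$, $y$ and $y_0A+Cy$. Here $A$, $B$ and $C$ are general sections of $\cQ(1)$, $\cQ\otimes\cQ$ and $\cQ\otimes\cQ(1)$. The rank is never zero, and $\Sigma$ is given by
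\begin{equation}
 y\wedge By=0\,,\qquad y_0\,(y\wedge A)+y\wedge Cy=0\,.
\end{equation}
The first equation is a general section of $\mathrm{Sym}^2\cQ$. It defines the preimage in the flag variety $\PP(\cQ^\vee)$ of a smooth conic in the dual plane, which is an irreducible surface. On this surface $y\wedge A$ and $y\wedge Cy$ are general members of base point free systems and have no common component. So $\Sigma$ is birational to this surface and is irreducible.

For $\tilde X'$, rank zero would impose six conditions and does not occur. The locus $\Sigma$ is the isomorphic image of the set of pairs consisting of a point of $P_2\setminus p_2$ and a line $\lambda\subset\cQ^\vee$ with $\lambda(w_2)=0$. This set is cut out of an irreducible fivefold by the coefficients of $x_0$, $x_1$ and $x_2$, which are general members of base point free systems. The first system has four-dimensional image, and the other two are generically finite. By Bertini's irreducibility theorem \cite{Jouanolou}, $\Sigma$ is again an irreducible surface.

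In both cases the preimage of $\Sigma$ is a $\PP^1$-bundle over it, and hence one irreducible divisor.

\emph{The locus $s=0$.} Here $w_2$ gives two linear equations in a $\PP^3$-bundle over $\cB$. They have rank two away from finitely many points, where they have rank one. This piece has exactly one three-dimensional component.

\emph{The locus $y=0$.} For $\tilde X$ the equation is $x_2A=0$. Since $x_2\neq0$ off $N$, this piece lies over the finitely many zeros of $A$. For $\tilde X'$ the equation asks for a kernel of a general map $\cO^{\oplus2}\to\cQ$, which has rank one along a line and is invertible elsewhere. In both cases this piece has dimension two.

It follows that $Y$ is irreducible and that $Y\setminus U$ has exactly two components of dimension three. The set $U$ is the complement of a subset of complex codimension two in a $\PP^2$-bundle over $\PP^2$. Hence $\pi_1(U)=0$ and $H_2(U,\ZZ)=\ZZ^2$, and $Y$ is simply connected as well. By duality, $H_2(Y,U)\cong H^6_c(Y\setminus U)=\ZZ^2$. The exact sequence
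\begin{equation}
 H_2(U)\longrightarrow H_2(Y)\longrightarrow H_2(Y,U)
\end{equation}
shows that $H_2(Y,\ZZ)$ is generated by four elements. Therefore $\tilde X$ and $\tilde X'$ are connected and simply connected, and their second homology is generated by four elements, as claimed in section \ref{s:ex}.

\end{document}
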